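\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{Corollary}{Corollary}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\oo{\mathfrak{o}}
\def\ee{\mathfrak{e}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Number of solutions to $a^x+b^y=c^z$]{Number of solutions to $a^x+b^y=c^z$ when the exponents on two of the bases are bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$, $b$, $c$ be coprime integers greater than one, and fix $K$. Apart from one known infinite family and finitely many effectively computable triples $(a,b,c)$, the equation $a^x+b^y=c^z$ cannot have two solutions in which the exponents on two of the three bases are at most $K$. No base is fixed, and the exponents on the third base are arbitrary. The same holds for two solutions whose exponents are proportional to within a factor $K$. As a consequence, the $abc$ inequality with any exponent less than $2$ implies the conjecture of Scott and Styer up to finitely many triples.
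\end{abstract}

\maketitle

\section{Introduction}

We consider the question of when the equation
$$a^x+b^y=c^z \eqno{(1.1)}$$
can have more than one solution in positive integers $x$, $y$, $z$. Here $a$, $b$, $c$ are integers greater than 1 with $\gcd(a,b)=1$, so they are pairwise coprime whenever a solution exists. Scott and Styer \cite{ScSt} proved the following.

\begin{TheoremA}[\cite{ScSt}]
If $c$ is odd, then (1.1) has at most two solutions, and each of them has $z<ab/2$.
\end{TheoremA}

After work of Hu and Le \cite{HL}, Miyazaki and Pink \cite{MP1} showed that there are at most two solutions for even $c$ as well, unless $\{a,b\}=\{3,5\}$ and $c=2$. The number two is attained by the family
$$(a,b,c)=(2,\,2^k-1,\,2^k+1),\qquad (x,y,z)=(1,1,1),\ (k+2,2,2), \eqno{(1.2)}$$
where $k\ge2$. We call a triple \emph{sporadic} if (1.1) has two solutions and neither $(a,b,c)$ nor $(b,a,c)$ is in this family. Scott and Styer conjecture that, up to interchanging $a$ and $b$, there are just sixteen sporadic triples, which they list. It is not known that the number is finite. The most general result in this direction is due to Le and Miyazaki.

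\begin{TheoremB}[\cite{LM}]
For each fixed $c$, only finitely many pairs $(a,b)$ give more than one solution to (1.1).
\end{TheoremB}

The proof uses Ridout's theorem and is ineffective. Effective versions for special values of $c$ are given in \cite{MP2}, \cite{MP3}, and \cite{MSS}. A closely related equation, arising from Bennett's work \cite{Be} on Pillai's problem, is
$$r^m-r^n=q^{y_2}-q^{y_1},\qquad r,q>1,\quad \gcd(r,q)=1,\quad m>n. \eqno{(1.3)}$$
Bugeaud and Luca \cite[Theorem 4.2]{BL} used the Subspace Theorem to show that (1.3) has finitely many solutions when $m$, $n$, and $q$ are all fixed. The possibility of making this effective is considered in \cite{MSS}.

In each of these results one base is fixed. In this paper all three bases vary, and the results are effective. For two distinct solutions $(x_1,y_1,z_1)$ and $(x_2,y_2,z_2)$ we write
$$\rho_a=x_2/x_1,\qquad \rho_b=y_2/y_1,\qquad \rho_c=z_2/z_1 .$$

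\begin{theorem}
For every positive integer $K$ there is an effectively computable number $C(K)$ with the following property. Suppose that (1.1) has two distinct solutions satisfying one of these conditions:

{\rm(i)} the largest of $\rho_a$, $\rho_b$, $\rho_c$ is at most $K$ times the smallest;

{\rm(ii)} at least two of $\max(x_1,x_2)$, $\max(y_1,y_2)$, $\max(z_1,z_2)$ are at most $K$.

\noindent Then either $\max(a,b,c)\le C(K)$ or, up to interchanging $a$ and $b$, the triple and the two solutions are as in (1.2).
\end{theorem}

(By \cite[Lemma 4.8]{MP3}, the exponents $x_1,x_2,y_1,y_2$ are effectively bounded in terms of $c$ when $c>2$, and the case $c=2$ was settled by Scott \cite{Sc}. So Theorem B, in effective form, is a special case of (ii). Condition (i) bounds none of the exponents. For example, it shows that when $\max(a,b,c)>C(K^2)$ at most one solution has $\min(a^x,b^y)\ge c^{z/K}$.)

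Theorem 1 makes the theorem of Bugeaud and Luca effective and also removes the need to fix $q$.

\begin{Corollary}
For each $K$, equation (1.3) has only finitely many solutions in positive integers $(r,q,m,n,y_1,y_2)$ with $m\le K$, and they can be effectively determined.
\end{Corollary}

Miyazaki and Pink \cite{MP1} remark that the conjecture of Scott and Styer does not seem to follow directly from the $abc$ conjecture. Theorem 1 shows that, up to finitely many triples, it follows from a weaker statement.

\begin{theorem}
Suppose there are constants $\mu<2$ and $\mu_0$ such that
$$\log(A+B)\le\mu\log\rad\bigl(AB(A+B)\bigr)+\mu_0 \eqno{(1.4)}$$
for all coprime positive integers $A$ and $B$. Then there are only finitely many sporadic triples, and they are effectively bounded in terms of $\mu$ and $\mu_0$.
\end{theorem}

We do not prove the finiteness of the set of sporadic triples unconditionally. What is left open is described in Section 3.

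We outline the proof of Theorem 1. The method is the Thue--Siegel principle in the form given by Bombieri \cite{Bo1}, in which one good approximation is used to exclude another; for unit equations this idea appears in Evertse \cite{Ev}. Under (i) we apply it to the two solutions. Either we get a contradiction, or the pair of solutions lies on one of finitely many curves. These curves are handled by Runge's method, through Weil's decomposition theorem as in \cite{Bo2}, together with a monodromy argument.

Under (ii) a further difficulty arises, because one term of one solution may be tiny. That solution is then too poor an approximation to be useful. We replace it by a root of a trinomial, an algebraic number of much smaller height. This step was suggested by Chudnovsky's treatment \cite{Ch} of values of algebraic functions, although we use none of his results.

\section{Proof of Theorem 1}

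Throughout this section $(x_1,y_1,z_1)$ and $(x_2,y_2,z_2)$ are distinct solutions to (1.1). The symbol $O$ and the words \emph{bounded} and \emph{large} refer to constants effectively computable from $K$ alone. We write $\hgt$ for the absolute logarithmic Weil height.

We use Siegel's lemma in the following form. A system of $I$ homogeneous linear equations in $J\ge(1+\eta)I$ unknowns, with integer coefficients of absolute value at most $A$, has a nonzero integer solution with entries of absolute value at most $(JA)^{1/\eta}$.

The proof consists of six lemmas. Lemmas 3 and 4 deal with (i), and Lemmas 5 and 6 with (ii).

\begin{lemma}
If two of $\rho_a$, $\rho_b$, $\rho_c$ are equal, then, up to interchanging $a$ and $b$, either the triple and the solutions are as in (1.2), or $(a,b,c)=(2,7,3)$.
\end{lemma}

\begin{proof}
The common ratio is not 1, since the solutions are distinct. Number the solutions so that it is $m/n>1$, in lowest terms. There are then coprime integers $r>s>1$, powers of the two bases concerned, such that $r^n\pm s^n$ and $r^m\pm s^m$ (with the same sign) are both powers of the third base.

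Zsigmondy's theorem \cite{Zs} gives a prime dividing $r^m\pm s^m$ but not $r^n\pm s^n$, unless the sign is minus, $m=2$, and $r+s$ is a power of 2. So we are in this exceptional case, and $n=1$. Now $r-s$ and $r+s$ are powers of the third base, hence of 2, and their greatest common divisor is 2. Thus the third base is 2, $r=2^k+1$, and $s=2^k-1$ with $k\ge2$. The only proper power of the form $2^k\pm1$ with $k\ge 2$ is 9, and the lemma follows.
\end{proof}

\begin{lemma}
Let $A_1,\dots,A_D$ be polynomials of degree at most $E$, where $E\ge1$. Suppose their coefficients are algebraic integers all of whose conjugates have absolute value at most $e^E$. If a linear combination of the $A_i$ is not identically zero and has a zero of order $k$ at an algebraic number $\theta$, then
$$(k-D+1)\hgt(\theta)\le\gamma_DE,$$
where $\gamma_D$ is effectively computable from $D$.
\end{lemma}

\begin{proof}
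Passing to a subset, we may assume that the $A_i$ are linearly independent. Their Wronskian $W=\det\bigl(A_i^{(j)}/j!\bigr)$, where $0\le j<D$, is nonzero and has degree at most $DE$. Its coefficients are algebraic integers with conjugates of absolute value at most $D!\,\bigl((E+1)2^Ee^E\bigr)^D$.

Up to a nonzero constant factor, $W$ is unchanged when a suitable $A_i$ is replaced by the given combination. So $W$ vanishes at $\theta$ to order at least $k-D+1$. By Gauss's lemma and Landau's inequality, the sum of the heights of the zeros of $W$, counted with multiplicity, is at most $\log(1+\deg W)$ plus the logarithm of the above bound.
\end{proof}

For the next two lemmas we number the solutions so that $z_1\le z_2$, and put
$$h_1=z_1\log c,\qquad h_2=z_2\log c,\qquad u=a^{x_1}/c^{z_1},\qquad v=a^{x_2}/c^{z_2}.$$
Then $0<u,v<1$, $\hgt(u)=h_1$, and $\hgt(v)=h_2$.

\begin{lemma}
Assume (i), and let $h_1$ be large. Then $\rho_c$ is bounded, and $(u,v)$ is a zero of a nonzero polynomial in $\Z[U,V]$ whose degree and coefficients are bounded.
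\end{lemma}

\begin{proof}
Write $\rho=\rho_c=h_2/h_1\ge1$. To each symbol $\nu\in\{a,b,\infty\}$ we attach a corner $(e_\nu,f_\nu)$ of the unit square and two numbers $s_\nu,t_\nu\in(0,1)$. For $a$ the corner is $(0,0)$, for $b$ it is $(1,1)$, and
$$s_a=\frac{x_1\log a}{h_1},\quad t_a=\frac{x_2\log a}{h_2},\quad s_b=\frac{y_1\log b}{h_1},\quad t_b=\frac{y_2\log b}{h_2}.$$
Let $s=\min(s_a,s_b)$ and $t=\min(t_a,t_b)$. For $\infty$ we take the corner nearest to $(u,v)$, with $s_\infty=1-s$ and $t_\infty=1-t$. Then
$$|u-e_\infty|=\exp(-s_\infty h_1),\qquad |v-f_\infty|=\exp(-t_\infty h_2).$$
We claim that
$$\kappa:=s_at_a+s_bt_b+s_\infty t_\infty\ \ge\ 1+\frac1{5K}. \eqno{(2.1)}$$
Both $\max(s_a,s_b)$ and $\max(t_a,t_b)$ are $1+O(1/h_1)$.

Suppose the minima $s$ and $t$ belong to different bases, say $s=s_b$ and $t=t_a$. Then $\kappa=1+st+O(1/h_1)$, and $st=s_at_b\,\rho_a/\rho_b\ge1/K+O(1/h_1)$.

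Suppose they belong to the same base. Then $\kappa=1+st+(1-s)(1-t)+O(1/h_1)$, and $1/K\le t/s\le K$. If $\max(s,t)\ge1/2$ then $st\ge1/(4K)$, and otherwise $(1-s)(1-t)\ge1/4$. This proves (2.1).

Put $\eta=1/(25K)$, so that $\kappa\ge(1+\eta)^4$. Fix a positive integer $d$, depending only on $K$, with
$$\tfrac12d^2(1+\eta)^{-2}+9d\le\tfrac12d^2(1+\eta)^{-1},$$
and put $\tau=d\kappa^{-3/4}$. We look for a polynomial
$$P(U,V)=\sum_{i/\rho+j\le d}p_{ij}U^iV^j$$
such that, for each $\nu$, the coefficient of $(U-e_\nu)^i(V-f_\nu)^j$ in $P$ vanishes whenever
$$is_\nu/\rho+jt_\nu<\tau s_\nu t_\nu. \eqno{(2.2)}$$
There are at least $\rho d^2/2$ unknowns. The number of pairs $(i,j)$ satisfying (2.2) is at most $\frac12\rho\tau^2s_\nu t_\nu+\tau\rho+\tau+1$. So the total number of equations is at most
$$\tfrac12\rho d^2\kappa^{-1/2}+9d\rho\le\tfrac12\rho d^2(1+\eta)^{-1}.$$
Their coefficients are integers of absolute value at most $2^{d\rho}$. Siegel's lemma gives a nonzero $P\in\Z[U,V]$ with $|p_{ij}|\le e^{O(\rho)}$.

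Let $P_k=\frac1{k!}\partial^kP/\partial U^k$. Then $c^{dz_2}P_k(u,v)$ is an integer. Expand $P_k$ about $(0,0)$ and about $(1,1)$, using $1-u=b^{y_1}/c^{z_1}$ and $1-v=b^{y_2}/c^{z_2}$. By (2.2), for $\nu=a$ and for $\nu=b$, this integer is divisible by a power of $\nu$ whose logarithm is at least $\tau s_\nu t_\nu h_2-kh_1$. Expanding about the third corner gives
$$|P_k(u,v)|\le\exp\bigl(-\tau s_\infty t_\infty h_2+kh_1+O(\rho)\bigr).$$
Hence, if $P_k(u,v)\ne0$, then $\tau\kappa h_2-3kh_1\le dh_2+O(\rho)$. Since $\tau\kappa\ge(1+\eta)d$ and $h_1$ is large, this gives
$$k\ge\eta d\rho/4. \eqno{(2.3)}$$
In particular $P(u,v)=0$.

The polynomial $P(U,v)$ is not identically zero. Otherwise $v$ would be a root of one of the nonzero polynomials $\sum_jp_{ij}V^j$, which would give $\rho h_1=\hgt(v)=O(\rho)$. Now apply Lemma 2 to the $d+1$ polynomials $\sum_ip_{ij}U^i$. It shows that the order $k$ of $P(U,v)$ at $u$ is at most $d+O(\rho/h_1)$. By (2.3), $\rho$ is bounded. So the degree and coefficients of $P$ are bounded.
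\end{proof}

\begin{lemma}
If (i) holds, then $\max(a,b,c)$ is bounded.
\end{lemma}

\begin{proof}
As $\max(a,b,c)\le e^{h_1}$, we assume that $h_1$ is large and seek a contradiction. In (1.2) the ratios are $k+2$, $2$, $2$, so only boundedly many members of that family satisfy (i). By Lemma 1 we may therefore assume that $\rho_a$, $\rho_b$, $\rho_c$ are distinct. By Lemma 3 and (i), these ratios and their reciprocals are bounded.

Also by Lemma 3, $(u,v)$ lies on a plane curve, irreducible over $\Q$, taken from a computable finite list. Since $h_1$ is large, $(u,v)$ is a nonsingular point. So the curve is absolutely irreducible, and the functions $U$ and $V$ are nonconstant on it. Let $\Gamma$ be its smooth projective model, and let $Q\in\Gamma(\Q)$ be the point above $(u,v)$.

Call a closed point $\oo$ of $\Gamma$ (a Galois orbit of geometric points) a \emph{cusp} if the vector
$$n(\oo)=\bigl(\ord_\oo U,\ \ord_\oo(1-U),\ \ord_\oo V,\ \ord_\oo(1-V)\bigr)$$
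is nonzero. For each place $p$ of $\Q$ put
$$\ell_p=-\bigl(\log|u|_p,\ \log|1-u|_p,\ \log|v|_p,\ \log|1-v|_p\bigr).$$
For each cusp choose a function $\phi_\oo\in\Q(\Gamma)$ whose polar divisor is a positive multiple $m\oo$ of $\oo$, and put $\lambda_{\oo,p}=m^{-1}\log\max(1,|\phi_\oo(Q)|_p)$. These are values of Weil functions. Their standard properties (see \cite[Chapter 10]{La} and \cite{Bo2}) give constants $\delta>0$ and $\gamma_p\ge0$, with $\gamma_p=0$ for almost all $p$, such that
$$\Bigl\|\ell_p-\sum_\oo\lambda_{\oo,p}\,n(\oo)\Bigr\|\le\gamma_p,\qquad \min(\lambda_{\oo,p},\lambda_{\oo',p})\le\gamma_p\quad(\oo\ne\oo'),$$
and $\sum_p\lambda_{\oo,p}\ge3\delta h_1-O(1)$ for each $\oo$. The constants come from algebraic relations among finitely many explicit functions on $\Gamma$, so they are computable.

Let $\oo_p$ be a cusp for which $\lambda_{\oo,p}$ is greatest, and let $\lambda_p$ be this greatest value. Then
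$$\sum_p\|\ell_p-\lambda_pn(\oo_p)\|=O(1),\qquad \sum_{p:\,\oo_p=\oo}\lambda_p\ge2\delta h_1\quad\text{for each cusp }\oo. \eqno{(2.4)}$$

Call $\oo$ \emph{ordinary} if the finite places contribute at least $\delta h_1$ to the second sum in (2.4). For a finite prime $p$ we have $\ell_p=0$ unless $p\mid abc$. According as $p$ divides $a$, $b$, or $c$, the vector $\ell_p$ is a positive multiple of
$$(1,0,\rho_a,0),\qquad(0,1,0,\rho_b),\qquad\text{or}\qquad-(1,1,\rho_c,\rho_c).$$
If $\oo$ is ordinary, then the primes dividing one of the three bases contribute at least $\delta h_1/4$. Summing over these primes in (2.4), we find that $n(\oo)$ lies within $O(1/h_1)$ of the corresponding ray. But $n(\oo)$ is a nonzero integer vector from a finite list. Hence it is a positive multiple of
$$(1,0,r_a,0),\qquad(0,1,0,r_b),\qquad\text{or}\qquad-(1,1,r_c,r_c), \eqno{(2.5)}$$
where $r_\nu=\rho_\nu+O(1/h_1)$ is a positive rational number with bounded numerator and denominator. Since $h_1$ is large, $r_\nu$ is the same for all ordinary cusps of the same type.

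There is at most one cusp that is not ordinary, namely $\oo_\infty$. If there is one, call it $\ee$ and write $n(\ee)=(n_1,n_2,n_3,n_4)$. In that case $\lambda_\infty\ge\delta h_1$. The entries of $\ell_\infty$ are positive, so (2.4) shows that all $n_i\ge0$, and clearly $n_1n_2=n_3n_4=0$. If every cusp is ordinary, put all $n_i=0$. Let $d_1$ and $d_2$ be the degrees of $U$ and $V$ on $\Gamma$. All poles of $U$ and $V$ are ordinary, so $d_2=r_cd_1$.

Suppose first that $n_1=n_3=0$. Then all zeros of $U$ and $V$ are ordinary, so $d_2=r_ad_1$. By (2.5), $V^{d_1}/U^{d_2}$ is constant. There is a point of $\Gamma$ with $U=V=1$. Indeed, if $n_2n_4>0$ we may take a point of $\ee$; otherwise one of $1-U$, $1-V$ has only ordinary zeros, and we may take any of these. Thus the constant is 1 and $v^{d_1}=u^{d_2}$. This gives $\rho_a=\rho_c$, a contradiction. Interchanging $a$ and $b$, we see that $n_2=n_4=0$ is also impossible.

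By the same symmetry we may now assume that $n_2,n_3>0$ and $n_1=n_4=0$. By (2.4), both $1-u$ and $v$ are $O(e^{-\delta h_1})$. Counting the zeros of $V$ and of $1-U$ gives $d_2>r_ad_1$ and $d_1>d_2/r_b$. So $r_a<r_c<r_b$. Choose bounded positive integers $j$ and $l$ such that $j(r_c-r_a)=l(r_b-r_c)$ and such that $i=jr_a$ and $k=lr_b$ are integers. Then $i+k=r_c(j+l)$. Put
$$\psi(U)=U^i(1-U)^k,\qquad\chi(V)=V^j(1-V)^l.$$
By (2.5), $\psi(U)/\chi(V)$ has no zero or pole outside the single closed point $\ee$. It is therefore a constant $\omega$, and evaluating at $Q$ shows that $\omega>0$.

The polynomial $\psi$ has exactly one nonzero critical value $w_1>0$, taken at the simple critical point $i/(i+k)$. For $0<w<w_1$ the equation $\psi(U)=w$ has two roots $U_-(w)<U_+(w)$ in $(0,1)$. They tend to 0 and 1 as $w\to0$, and they are interchanged when $w$ goes once around $w_1$. Define $w_2$ and $V_\pm(w)$ in the same way for $\omega\chi$.

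Since $u$ is close to 1 and $v$ is close to 0, we have $(u,v)=(U_+(w_0),V_-(w_0))$ with $w_0=\psi(u)<\min(w_1,w_2)$. Near this point the curve $\psi(U)=\omega\chi(V)$ consists of the single branch $(U_+(w),V_-(w))$. Hence our plane curve contains this branch and all its analytic continuations.

If $w_1=w_2$, a loop around this point carries the branch to $(U_-,V_+)$. If $w_1\ne w_2$, go from $w_0$ along the real axis towards $w_1$, passing just above $w_2$ if necessary, circle $w_1$, and return the same way. This loop interchanges $U_+$ and $U_-$. It fixes $V_\pm$, because it is contractible in $\mathbb{C}\setminus\{0,w_2\}$. The analogous loop around $w_2$ interchanges $V_+$ and $V_-$ and fixes $U_\pm$. So again we reach $(U_-,V_+)$.

Letting $w\to0$, we obtain a point of $\Gamma$ with $U=0$ and $V=1$. This is a cusp which is neither $\ee$ nor of one of the types (2.5), a contradiction.
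\end{proof}

We turn to (ii), and drop the assumption $z_1\le z_2$. Suppose the exponents on $a$ and $b$ are at most $K$. Then
$$c^{z_2}\le a^{Kx_1}+b^{Ky_1}\le c^{Kz_1},$$
and similarly $z_1\le Kz_2$. All three ratios lie in $[1/K,K]$, and Lemma 4 applies with $K^2$ in place of $K$.

By symmetry, it remains to treat the case in which the exponents on $a$ and $c$ are at most $K$. Number the solutions so that $\rho:=\rho_b\ge1$. Write $x,z,X,Z$ for $x_1,z_1,x_2,z_2$, and put $B=b^{y_1}$, so that
$$c^z-a^x=B,\qquad c^Z-a^X=B^\rho. \eqno{(2.6)}$$
We may assume that $c$ is large, since $a,b<c^K$. We may assume that $\rho$ is large, since for bounded $\rho$ Lemma 4 applies. By Lemma 1 we may also assume that
$$M=Xz\qquad\text{and}\qquad N=xZ$$
are different.

Put $t=c^{1/x}$. From $B<c^{K/\rho}\le c/2$ we get $t^z/2\le a<t^z$, and so $2^{-K}t^M\le a^X<t^M$. Since $a^X<c^Z=t^N$ and $t$ is large, it follows that
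$$1\le M<N,\qquad t^N/2\le B^\rho<t^N. \eqno{(2.7)}$$

\begin{lemma}
In this situation, $\rho$ and $B$ cannot both be large.
\end{lemma}

\begin{proof}
Suppose they are. Put $\Delta=N-M$, let $\theta$ be a root of
$$\theta^M(1-\theta^\Delta)=B, \eqno{(2.8)}$$
and let $L=\Q(\theta)$. Then $\theta$ is an algebraic integer of degree at most $N$. Each conjugate $\theta'$ of $\theta$ satisfies $|\theta'|>2$, and hence $B/2\le|\theta'|^N\le2B$. In particular $\hgt(\theta)\ge N^{-1}\log(B/2)$.

Consider the ring and elements
$$R=\Z[\theta][S,T]/(T^z-S^x-B),\qquad f=T^Z-S^X,\qquad g=S-\theta^Z.$$
Both $R$ and $R_L=R\otimes_{\Z[\theta]}L$ are domains, since $T^z-B$ has simple roots. By (2.6) we can evaluate elements of $R$ at $(S,T)=(a,c)$, and $f(a,c)=B^\rho$. By (2.8), $(\theta^Z,\theta^X)$ is also a point of the curve $T^z-S^x=B$, and both $f$ and $g$ vanish there.

Give $S$ weight $z$ and $T$ weight $x$. The monomials $S^iT^j$ with $i<x$ form a basis of $R$ over $\Z[\theta]$, and reduction to this basis does not raise the weight. Since $M<N$, $f$ is $T^Z$ plus a term of lower weight. So the elements
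$$S^iT^jf^e\qquad(0\le i<x,\quad0\le j<Z,\quad e\ge0) \eqno{(2.9)}$$
also form a basis. We give (2.9) the weight $zi+xj+Ne$, and record three facts.

(a) At least $w-xz$ basis elements have weight at most $w$. A basis element of weight $w$ takes at $(a,c)$ an integer value of absolute value at most $t^w$.

(b) An element of $R$ is divisible by $f^k$ exactly when its $kN$ coordinates with $e<k$ vanish. The quotient then lies in $R$.

(c) The condition $f^k\mid g^k\phi$ imposes at most $k(N-1)$ linearly independent conditions over $L$ on $\phi$. To see this, let $\mathfrak m$ be the maximal ideal of $R_L$ at $(\theta^Z,\theta^X)$. The cokernel of multiplication by $g^k$ on $R_L/(f^k)$ maps onto $R_L/\mathfrak m^k$, which has dimension at least $k$.

Put $\eta=1/(4N^2)$ and $\tau=(1+\eta)d$, where the integer $d$ is chosen below. We look for
$$F=\sum_{i\ge0}\Theta^i\phi_i\in R[\Theta],$$
where $\phi_i$ is a combination of basis elements of weight at most $dN-i/\rho$. Write $F$ also in the form
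$$F=\sum_{i\ge0}\ \sum_{0\le e<\Delta}(1-\Theta^\Delta)^i\,\Theta^e\,\phi_{i,e},\qquad \phi_{i,e}\in R .$$
We require that
$$f^k\mid\phi_{i,e}\quad\text{with }k=\lceil\tau-i/\rho\rceil,\quad\text{for }i<\tau\rho\text{ and all }e, \eqno{(2.10)}$$
$$f^k\mid g^k\phi_i\quad\text{with }k=\lceil\tau-i/(M\rho)\rceil,\quad\text{for }i<\tau M\rho. \eqno{(2.11)}$$

Since $xz\le KN$, (a) shows that there are at least $\frac12\rho N^2(d-K)^2$ unknown coefficients when $d>K$. For any $\sigma\ge1$ we have
$$\sum_{0\le i<\tau\sigma}\lceil\tau-i/\sigma\rceil\le\tfrac12\sigma(\tau+2)^2 .$$
So by (b) and (c), after redundant equations are discarded, the number of equations is at most
$$\tfrac12\rho(\tau+2)^2\bigl(\Delta N+M(N-1)\bigr)\le\tfrac12\rho(\tau+2)^2(N^2-1).$$
As $(1+\eta)^3(1-N^{-2})<1$, we can fix a bounded $d$ for which the number of unknowns is at least $1+\eta$ times the number of equations.

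The coefficients of the equations (2.10) are integers of size $e^{O(\rho)}$. Those of (2.11) are integer polynomials in $\theta$ and $B$, with bounded degrees and coefficients. Write unknowns and equations in the power basis of $\Z[\theta]$. The minimal polynomial of $\theta$ has coefficients of size $B^{O(1)}$, so Siegel's lemma gives a solution $F\ne0$ whose coefficients have all their conjugates of size $e^{O(E)}$, where
$$E=\rho+\log B .$$

Let $G(\Theta)=\sum_i\Theta^i\phi_i(a,c)$ and $G_k=G^{(k)}(\theta)/k!\in\Z[\theta]$. Let $w$ be a valuation of $L$ at a prime dividing $B$, normalized by $w(B)=1$. We claim that
$$w(G_k)\ge\tau\rho-k. \eqno{(2.12)}$$
By (2.8) there are two cases.

If $w(\theta)=0$, then $w(1-\theta^\Delta)=1$. By (2.10), $w(\phi_{i,e}(a,c))\ge\tau\rho-i$ for all $i$ and $e$. The $k$th divided derivative of $(1-\Theta^\Delta)^i\Theta^e$ has valuation at least $i-k$ at $\theta$. This gives (2.12).

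If $w(\theta)>0$, then $w(\theta)=1/M$. Since $\gcd(a,b)=1$, the number $g(a,c)=a-\theta^Z$ is a unit at $w$. By (2.11), $w(\phi_i(a,c))\ge\tau\rho-i/M$ for all $i$, and again (2.12) follows.

On the other hand, let $\beta$ be a basis element occurring in $\phi_i$. By (a) and (2.7), $|\theta'^{\,i}\beta(a,c)|\le(2B)^{d\rho}$ for each conjugate $\theta'$. So every conjugate of $G_k$ has absolute value at most $e^{O(E)}B^{d\rho}$. If $G_k\ne0$, taking norms and using (2.12) gives $(\tau\rho-k)\log B\le d\rho\log B+O(E)$, that is,
$$k\ge\eta d\rho-O(1+\rho/\log B). \eqno{(2.13)}$$

Now $G$ is a linear combination of boundedly many polynomials in $\Theta$, namely the coefficients in $F$ of the basis elements (2.9). If $G$ is not identically zero, Lemma 2 shows that its order $k$ at $\theta$ is $O(1+\rho/\log B)$. This contradicts (2.13), since $\rho$ and $B$ are large.

Thus $G$ is identically zero, and some nonzero $\phi_i$ vanishes at $(a,c)$. Take the determinant of multiplication by $\phi_i$ on $R$, viewed as a free module over $\Z[\theta][T]$. This is a nonzero polynomial in $T$, because $R$ is a domain. It is divisible by $\phi_i$ in $R$, so it vanishes at $T=c$. Its degree is bounded, and the conjugates of its coefficients have size $e^{O(E)}$. By Lemma 2 with $D=1$, we get $\log c=O(\rho+\log B)$. But $\rho\log B<K\log c$ by (2.6), which is a contradiction when $\rho$ and $B$ are large.
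\end{proof}

\begin{lemma}
In the same situation, if $B$ is bounded then $c$ is bounded.
\end{lemma}

\begin{proof}
We use two classical effective theorems about a polynomial $g\in\Z[T]$.

First, if $g$ has at least two simple roots and $m\ge3$, then the integer solutions of $g(T)=W^m$ are effectively bounded in terms of $g$ and $m$ (Baker \cite{Ba}).

Second, if $g$ has at least two distinct roots, then the integers $T$ for which $g(T)$ is composed of given primes are effectively bounded in terms of $g$ and those primes (see \cite[Chapter 7]{ShTi}).

If $x=z=2$, then $c<B$ by (2.6). If $\min(x,z)\ge2$ and $\max(x,z)\ge3$, apply the first theorem to $c^z-a^x=B$, with $m=\max(x,z)$.

If $z=1$, put $g(T)=(T^x+B)^Z-T^X$, so that $g(a)=b^{y_2}$. If $x=1<z$, put $g(T)=T^Z-(T^z-B)^X$, so that $g(c)=b^{y_2}$. In both cases $g$ is monic of degree $N$ with bounded coefficients. Modulo a prime dividing $b$ it is congruent to $T^N-T^M$, which has the roots 0 and 1. Hence $g$ is not a power of a linear polynomial. Since $b\le B$, the second theorem bounds $a$ or $c$, and then (2.6) bounds $c$.
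\end{proof}

Lemma 4 proves Theorem 1 under (i). Under (ii), the reductions preceding Lemma 5 leave only the case in which $\rho$ is large. Then $B$ is bounded by Lemma 5, so $c$ is bounded by Lemma 6, and $a,b<c^K$. This completes the proof of Theorem 1.

\section{Cases with exactly two solutions}

\begin{proof}[Proof of the Corollary]
A solution of (1.3) gives
$$s=r^m-q^{y_2}=r^n-q^{y_1}\ne0,\qquad y_2>y_1.$$
If $|s|=1$, then $\{r^m,q^{y_2}\}=\{8,9\}$ by Mih\u ailescu's theorem \cite{Mi}. Otherwise (1.1) has two solutions for the triple $(s,q,r)$ or $(-s,r,q)$, and the exponents on $|s|$ and $r$ are at most $K$. These are not the solutions in (1.2), because $|s|$ has the same exponent in both. By Theorem 1, $r$ and $q$ are effectively bounded. So is $y_2$, since $q^{y_2}\le2r^m$.
\end{proof}

The use of the $abc$ conjecture for equations of the shape (1.3), which enters the next proof, goes back to Luca \cite{Lu}; see also \cite{BL}.

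\begin{proof}[Proof of Theorem 2]
We may assume that $\mu\ge1$. Fix an integer $K>16/(2-\mu)$. Implied constants now depend on $\mu$ and $\mu_0$. Given two solutions for a sporadic triple, put $H=\max(z_1,z_2)\log c$.

If two of the bases have logarithm at least $H/K$, then their exponents in both solutions are at most $K$, and Theorem 1 applies. So assume that two bases $r$ and $s$ satisfy $\log(rs)<2H/K$, and call the third base $q$. It suffices to bound $H$.

Applying (1.4) to the larger solution gives $H\le\mu(\log q+2H/K)+O(1)$. For large $H$ this implies $\log q>H/2$, so $q$ has exponent 1 in both solutions. Eliminating $q$ gives
$$r^m-r^{m'}=s^n-s^{n'},\qquad m>m'\ge1,\quad n>n'\ge1, \eqno{(3.1)}$$
where $m\log r$ and $n\log s$ are both $H+O(1)$.

By (3.1), $s^{n'}$ divides $r^{m-m'}-1$. So the radical of $r^{m-m'}(r^{m-m'}-1)$ is at most $rs\cdot r^{m-m'}/s^{n'}$. Applying (1.4) with $A=1$ and $B=r^{m-m'}-1$ gives
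$$n'\log s\le(1-1/\mu)H+2H/K+O(1).$$
By symmetry the same bound holds for $m'\log r$. It therefore holds for the logarithm of $|r^m-s^n|=|r^{m'}-s^{n'}|$. Finally, apply (1.4) to $r^m$, $s^n$, and their difference. We obtain
$$H\le(\mu-1+4\mu/K)H+O(1).$$
Since $\mu-1+4\mu/K<1$, $H$ is bounded.
\end{proof}

Without (1.4), Theorem 1 says the following. Along any infinite sequence of distinct sporadic triples, the second largest of the three numbers in (ii) tends to infinity, and so does the quotient of the largest of $\rho_a,\rho_b,\rho_c$ by the smallest. We have not been able to exclude such a sequence. The simplest case left open is
$$r^m-r=s^n-s,\qquad\gcd(r,s)=1,$$
with $m$ and $n$ both unbounded. Also, we have not computed $C(K)$, so the conjectured list of sporadic triples is not verified here for any $K$.

\end{document}
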